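\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{Beating VCG in Deterministic Truthful Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nisan and Ronen asked how well a truthful mechanism can approximate the optimal makespan of $m$ jobs on $n$ unrelated machines. They showed that the VCG mechanism achieves a ratio of $\min(n,m)$. No deterministic mechanism has improved on this ratio since, for any $n$ and $m$. Christodoulou, Koutsoupias and Kov\'acs proved that none can when the number of jobs is sufficiently large.

We show that VCG is nevertheless not optimal. We construct a deterministic, polynomial time, truthful mechanism for arbitrary processing times whose ratio is at most $\frac{15}{16}m+O(m^{1/2}n^{1/4})$. For $n$ machines and $n$ jobs the ratio is $(\frac{15}{16}+o(1))n$. Consequently, the Nisan--Ronen lower bound of $n$ is false unless there are at least $(\frac{16}{15}-o(1))n$ jobs. The mechanism balances the load by letting the reports of machines that cannot win a job decide among the machines that can.
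\end{abstract}

\section{Introduction}

In the unrelated machines problem, $m$ jobs have to be divided among $n$ machines. Machine $i$ needs time $t_i^j$ for job $j$, and nobody else knows these numbers. We look for a truthful mechanism whose makespan, the largest total time spent by a machine, is close to optimal.

Nisan and Ronen \cite{NR} posed this problem and observed that the VCG mechanism, which hands every job to its fastest machine, has an approximation ratio of $\min(n,m)$. They proved a lower bound of $2$ and conjectured that deterministic mechanisms cannot beat VCG. The lower bound was raised to $1+\sqrt2$ \cite{CKV}, to $1+\phi$ \cite{KV}, to $2.755$ \cite{GHP}, to $3-\delta$ \cite{DS20} and to $1+\sqrt{n-1}$ \cite{CKK21}. Finally, Christodoulou, Koutsoupias and Kov\'acs \cite{CKK23} proved a lower bound of $n$. Very recently the optimal ratio of randomized mechanisms was shown to be $(\frac12+o(1))n$ \cite{ACKKS,Li,WXZ}.

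These tight lower bounds are free to choose the number of jobs, and they use many more jobs than machines. VCG, however, is already at its worst with $n$ jobs. Dobzinski and Shaulker \cite{DS20} drew attention to instances with few jobs, and pointed out that nothing better than VCG is known for them either. The evidence suggested that nothing better exists. VCG is optimal for two machines and two jobs \cite{DSu,DS20}, among anonymous mechanisms \cite{ADL}, and among strongly monotone mechanisms \cite{MS}.

\emph{Our main result is a deterministic truthful mechanism that beats VCG by a constant factor.} Its ratio is at most
\[
\frac{15}{16}\,m+17\,m^{1/2}n^{1/4},
\]
with no restriction on the processing times (Theorem~\ref{main}). This is a constant factor below $\min(n,m)$ whenever $m/\sqrt n\to\infty$ and $m\le(\frac{16}{15}-\varepsilon)n$. To our knowledge, it is the first deterministic truthful mechanism with a ratio below $\min(n,m)$ for any $n$ and $m$. It also shows that the lower bound of \cite{CKK23} cannot be proved with $n$ jobs, or even with $1.06n$ jobs, when $n$ is large.

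The improvement is asymptotic. For $m=n$ the bound is below $n$ once $n\ge10^{10}$. We do not claim that $\frac{15}{16}$ is the best constant, and the case of three machines and three jobs, singled out in \cite{DS20}, remains open.

Some of our ideas have roots elsewhere. Aggarwal et al.\ \cite{AFGHIS} used hat guessing puzzles to build asymmetric deterministic auctions that outperform all symmetric ones (see also \cite{BNW}). Our rules for choosing among equally fast machines solve puzzles of a similar flavor. Estimating a price from the reports of other agents is standard in prior-free auctions \cite{GHW}. Overruling the fastest machine when its advantage is small goes back to the randomized mechanism of \cite{NR}. The checksum in Lemma~\ref{finalists} is in the spirit of Varshamov--Tenengolts codes \cite{VT}.

Section~\ref{barrier} explains what a better mechanism has to do. Section~\ref{warmup} treats the case in which the optimal makespan is known in advance, and Section~\ref{overview} outlines the general case. The full proof is in Section~\ref{upper}.

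\subsection{Why VCG Is Hard to Beat}\label{barrier}

An allocation rule is \emph{task independent} if the recipient of each job depends only on the times reported for that job. VCG and its weighted variants are task independent. Such rules are of no help even with $n$ jobs, as a sequential veto argument familiar from voting theory (see, e.g., \cite{KK}) shows.

\begin{proposition}
Every task independent rule for $n$ machines and $n$ jobs has an approximation ratio of at least $n$.
\end{proposition}

\begin{proof}
Suppose that the ratio is finite, and let $H>1$ exceed it. If all times for a job lie in $\{1,H\}$ and one of them is $1$, then the job goes to a machine with time $1$. To see this, set the times of all other jobs to zero.

For each job $j<n$ we rank the machines one at a time. The next machine in the ranking is the recipient of $j$ when the machines ranked so far have time $H$ and the rest have time $1$. Now let the jobs $1,\dots,n-1$ take turns, each striking out its lowest ranked remaining machine, and let $r$ be the survivor. For each job $j<n$, give time $1$ to $r$ and to all machines ranked below $r$. For job $n$, give time $1$ to $r$ alone. All other times are $H$. Machine $r$ receives all $n$ jobs. Assigning each job $j<n$ to the machine it struck out, and job $n$ to $r$, gives a makespan of $1$.
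\end{proof}

So the jobs must be coordinated. The obvious way is to deny a job to a machine that looks likely to win many others, but this invites the machine to lie about those other jobs. Our mechanism never lets a machine's report for one job affect whether \emph{that machine} receives another job. It does let the report affect which of \emph{the other machines} receives it.

\subsection{Warm--Up: a Known Optimum}\label{warmup}

Suppose that we are given a number $z$ with the promise that the optimal makespan is at most $z$. Call the set of machines whose time for a job is at most $z$ the \emph{class} of the job. Group the jobs into pairs, and consider a pair whose classes are $A$ and $B$. We want to choose different recipients from $A$ and from $B$. Whether a machine is chosen from $A$ must not depend on whether it belongs to $B$, and vice versa.

Place the machines of $A\cup B$ on a cycle. If $A$ is not the entire cycle, choose a member of $A$ whose predecessor is outside $A$, and do the same for $B$. No machine is chosen twice, because its predecessor would belong to neither class. Moreover, a member of $A$ cannot change the cycle by joining or leaving $B$. Lemma~\ref{pair} extends this rule to classes that fill the cycle.

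Thus a machine receives at most one job from each pair, apart from jobs whose class consists of that machine alone. It receives those jobs in the optimal allocation too, so they take it at most $z$ in total. The makespan is therefore at most $(\lceil m/2\rceil+1)z$.

\subsection{The $\frac{15}{16}$ Upper Bound}\label{overview}

In general we have to extract $z$ from the reports, without letting a potential recipient influence it. For each pair of jobs we single out the $2T$ machines that are fastest on either job, where $T$ is much smaller than $m$. All other machines act as observers. The observers assign to every pair a size, namely the time they need for the harder of its two jobs, and $z$ is essentially the median size. We treat times between $\frac34z$ and $z$ as equal and apply the rule of Section~\ref{warmup} to them. Outside this window we follow VCG.

The estimate can be wrong, but we gain whichever way it errs. If it is at most the optimum, then no job takes its recipient longer than the optimum. In addition, for half of the pairs a machine can receive both jobs only by being faster by a quarter on one of them. This gives $\frac{15}{16}m$. If the estimate exceeds the optimum, then treating different times as equal may cost a factor of $\frac43$. But now half of the pairs contain a job that the optimum must assign to the $2T$ machines that were singled out. These jobs contribute very little, and we get $\frac{11}{12}m$.

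One difficulty remains. There may be more than $2T$ fast machines, so that cutting the list destroys the coordination within the pair. In that case one of the two jobs has at least $T$ fast machines. A second rule spreads such jobs so evenly that no machine receives more than $O(T)$ of them (Lemma~\ref{spread}).

\section{Preliminaries}

An instance is a matrix of times $t_i^j\ge0$, for machines $i\in[n]$ and jobs $j\in[m]$. The row $t_i$ is private to machine $i$, and $t_{-i}$ denotes the other rows. An allocation assigns every job to exactly one machine. The \emph{load} of a machine is the sum of its times for the jobs it receives, and the \emph{makespan} is the largest load. We write $\OPT$ for the smallest possible makespan. A mechanism consists of an allocation rule and payments, and the utility of a machine is its payment minus its true load. The mechanism is \emph{truthful} if reporting the true row maximizes the utility of each machine, whatever the others report. Its ratio is at most $\rho$ if the makespan is always at most $\rho\cdot\OPT$.

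We write $\prec$ for the lexicographic order on pairs of numbers. The \emph{order of job $j$} sorts the machines by $(t_i^j,i)$. The first machine in this order is the \emph{fastest} machine for $j$, and its time is denoted $\mu_j$. Clearly $\mu_j\le\OPT$.

An allocation rule is a \emph{threshold rule} if for every $i$, $j$ and $t_{-i}$ there is a bounded, downward closed set $I\subseteq[0,\infty)$ such that machine $i$ receives job $j$ exactly when $t_i^j\in I$. The set $I$ may depend on all of $t_{-i}$, but not on $t_i$. The next lemma is standard.

\begin{lemma}\label{threshold}
Every threshold rule has payments that make it truthful.
\end{lemma}

\begin{proof}
Let $\theta_i^j=\sup I$, or $\theta_i^j=0$ if $I$ is empty. Pay machine $i$ the amount $\theta_i^j$ for each job $j$ that it receives. These amounts do not depend on its report, and its utility is the sum of $\theta_i^j-t_i^j$ over the jobs it receives. By reporting truthfully it receives every job for which this term is positive and no job for which it is negative.
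\end{proof}

\section{An Upper Bound of $(\frac{15}{16}+o(1))m$}\label{upper}

\begin{theorem}\label{main}
For all $n$ and $m$ there is a deterministic truthful mechanism for $n$ unrelated machines and $m$ jobs that runs in polynomial time and has an approximation ratio of at most $\frac{15}{16}m+17\,m^{1/2}n^{1/4}$.
\end{theorem}

Let $\Delta=m^{1/2}n^{1/4}$. If $n\le8\Delta$ or $m<2\Delta$, then the ratio $\min(n,m)$ of VCG is at most $8\Delta$ and we are done. So assume that $n>8\Delta$ and $m\ge2\Delta$. The latter means that $m\ge4\sqrt n$, and hence $\Delta^2=m\sqrt n\ge n$. By Bertrand's postulate there is a prime $p$ with $\Delta\le p\le2\Delta$. Set $T=2p$. We then have
\begin{equation}\label{params}
p^2\ge n,\qquad m\ge p,\qquad n>4p=2T.
\end{equation}

Section~\ref{prep} builds the two selection rules and defines the mechanism. Section~\ref{proof} analyzes it.

\subsection{Preparations for the Proof}\label{prep}

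\subsubsection{The Rule for Small Classes}

\begin{lemma}\label{pair}
For sets $A,B\subseteq[n]$ one can define a machine $\alpha(A,B)\in A$ whenever $|A|\ge2$, and a machine $\beta(A,B)\in B$ whenever $|B|\ge2$, with the following properties.
\begin{enumerate}
\item For $i\in A$, adding $i$ to $B$ or removing it from $B$ does not change whether $\alpha(A,B)=i$. The same holds for $\beta$ with the roles of $A$ and $B$ exchanged.
\item If $|A|\ge2$ and $|B|\ge2$, then $\alpha(A,B)\ne\beta(A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=A\cup B=\{w_1<\dots<w_u\}$ and view it as a cycle, in which $w_u$ precedes $w_1$. Define $\alpha$ as follows.
\begin{itemize}
\item If $A\ne W$, let $\alpha$ be the smallest member of $A$ whose predecessor is not in $A$.
\item If $A=W$, let $k$ be the smallest index in $\{1,\dots,u-1\}$ with $w_k\in B$, or $k=u-1$ if there is none. Let $\alpha=w_{k+1}$.
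\end{itemize}
Define $\beta$ in the same way with $A$ and $B$ exchanged, except that the second case scans the rotated list $w_2,\dots,w_u,w_1$ instead of $w_1,\dots,w_u$.

For the first property, note that $W$ does not depend on whether a member of $A$ belongs to $B$. If $A\ne W$, then $\alpha$ is determined by $A$ and $W$. If $A=W$, then whether $\alpha=w_\ell$ is determined by which of $w_1,\dots,w_{\ell-1}$ belong to $B$. The argument for $\beta$ is the same.

For the second property, we observe that the predecessor of $\alpha$ always belongs to $B$. If $A\ne W$, it lies in $W\setminus A$. If $A=W$, then $|B|\ge2$ ensures that one of $w_1,\dots,w_{u-1}$ is in $B$, so $w_k\in B$. Likewise, the predecessor of $\beta$ always belongs to $A$. Hence, if $\alpha=\beta$, their common predecessor is in $A\cap B$. This rules out the first case for both $\alpha$ and $\beta$, so $A=B=W$. But then $\alpha=w_2$, while $\beta$ is the successor of $w_2$.
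\end{proof}

\begin{example}[an example of Lemma~\ref{pair}]
Let $A=\{1,3\}$. If $B=\{1,2\}$, then $\alpha=3$ and $\beta=1$. If $B=\{1,4\}$, then $\alpha=1$ and $\beta=4$. Machine $1$ receives exactly one job in each case. Machines $2$ and $4$ cannot receive the first job, yet their reports for the second job decide who does.
\end{example}

\subsubsection{The Rule for Large Classes}

The second rule selects one of the $T$ fastest machines for a job. It first narrows the choice to two finalists, looking only at the names of these $T$ machines.

\begin{lemma}\label{finalists}
For every job $j$ and every set $F$ of $T$ machines one can define a two element set $\varphi_j(F)\subseteq F$ with the following properties.
\begin{enumerate}
\item For every job $j$ and every set $V$ of $T-1$ machines, at most $2n/p+6$ machines $i\notin V$ satisfy $i\in\varphi_j(V\cup\{i\})$.
\item For every two machines $i\ne k$, there are at most $\lceil m/p\rceil$ jobs $j$ such that $\varphi_j(F)=\{i,k\}$ for some $F$.
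\end{enumerate}
\end{lemma}

\begin{proof}
Since $n\le p^2$, we can give the machines distinct labels $(x_i,y_i)\in\mathbb Z_p^2$. Fix a job $j$. Put machine $i$ in bucket number $x_i+jy_i \bmod p$, and list all machines bucket by bucket, in order of index within each bucket. Let $\pi(i)\in[n]$ be the position of $i$ in this list. For the rest of this proof, words such as ``later'' and ``precedes'' refer to this list.

A member of a set $F$ is \emph{linked in $F$} if a later member of $F$ lies in the same bucket. There are $p$ buckets, so a set of size $T=2p$ has at least $p$ linked members. Let $\ell\in\{1,\dots,p\}$ satisfy
\[
\ell\equiv-\sum_{i\in F}\pi(i)\pmod p .
\]
The set $\varphi_j(F)$ consists of the $\ell$'th linked member of $F$ and the next member of $F$.

These two machines share a bucket. Two distinct machines $i$ and $k$ share a bucket only if $(x_i-x_k)+j(y_i-y_k)\equiv0\pmod p$, which holds for at most one residue of $j$. This proves the second property.

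For the first property, fix $V$. For $i\notin V$, let $R(i)$ be the number of members of $V$ that are linked in $V$ and precede $i$. Suppose that $i\in\varphi_j(F)$, where $F=V\cup\{i\}$. Adding $i$ to $V$ turns at most one member of $V$ into a linked member, and it does so only if no member of $V$ follows $i$ in its bucket. Therefore, if $i$ is the $\ell$'th linked member of $F$, then $\ell=R(i)+1$. If $i$ is the next member, then $\ell$ is the number of linked members of $F$ that precede $i$, which is $R(i)$ or $R(i)+1$. Writing $\sigma=\sum_{k\in V}\pi(k)$, we have $\pi(i)+\ell\equiv-\sigma$, so in both cases
\[
\pi(i)+R(i)\equiv-\sigma\quad\text{or}\quad\pi(i)+R(i)\equiv-\sigma-1\pmod p .
\]
The function $R$ is nondecreasing along the list, so the numbers $\pi(i)+R(i)$ are distinct. They lie between $1$ and $n+T$. Each of the two residues is thus attained at most $\lceil(n+T)/p\rceil\le n/p+3$ times.
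\end{proof}

Given an instance, let $F_j$ be the set of the first $T$ machines in the order of job $j$. The \emph{finalists} of $j$ are the two members of $\varphi_j(F_j)$. We would like to select the one that is a finalist of fewer jobs, but we may not look at the rows of the two finalists. We therefore count the jobs of which each of them \emph{could} be a finalist.

For two machines $i\ne k$ and a job $j$, consider the following two sets, where ``first'' refers to the order of $j$:
\begin{equation}\label{twosets}
\begin{split}
&\{i\}\cup\{\text{the first $T-1$ machines other than $i$ and $k$}\},\\
&\{i,k\}\cup\{\text{the first $T-2$ machines other than $i$ and $k$}\}.
\end{split}
\end{equation}
The \emph{score} $N(i\mid k)$ is the number of jobs $j$ such that $i\in\varphi_j(F)$ for at least one of these two sets $F$. It does not depend on the rows $t_i$ and $t_k$. If the finalists of a job are $i<k$, then the \emph{selected machine} of the job is $i$ when $N(i\mid k)\le N(k\mid i)$, and $k$ otherwise.

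\begin{lemma}\label{spread}
In every instance, each machine is the selected machine of at most $4\Delta$ jobs.
\end{lemma}

\begin{proof}
Suppose that machine $r$ is selected for $D>0$ jobs. Whenever $r\in F_j$, the set $F_j$ is one of the two sets in \eqref{twosets} with $i=r$, for any $k\ne r$. Hence $N(r\mid k)\ge D$ for every $k\ne r$. Call $k$ a \emph{rival} if it is the other finalist of a job for which $r$ is selected. Every rival satisfies
\[
N(k\mid r)\ge N(r\mid k)\ge D .
\]

Next we bound $\sum_{k\ne r}N(k\mid r)$. Fix a job $j$, and let $G_s$ be the set of the first $s$ machines other than $r$ in its order. Consider the two sets that are examined for $j$ in the definition of $N(k\mid r)$.
\begin{itemize}
\item The first set is $G_T$ if $k\in G_{T-1}$, and is $G_{T-1}\cup\{k\}$ otherwise.
\item The second set is $G_{T-1}\cup\{r\}$ if $k\in G_{T-2}$, and is $G_{T-2}\cup\{r\}\cup\{k\}$ otherwise.
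\end{itemize}
In each item, the first alternative is a single set, which has two finalists. The second alternative makes $k$ a finalist for at most $2n/p+6$ values of $k$, by Lemma~\ref{finalists}. So job $j$ contributes at most $4n/p+16$ to the sum, which is at most $8n/p$ by \eqref{params}.

It follows that there are at most $8nm/(pD)$ rivals. By Lemma~\ref{finalists} and \eqref{params}, each rival is a finalist together with $r$ in at most $\lceil m/p\rceil\le2m/p$ jobs. Thus $D\le16nm^2/(p^2D)$, that is,
\[
D\le\frac{4m\sqrt n}{p}=\frac{4\Delta^2}{p}\le4\Delta.\qedhere
\]
\end{proof}

\subsubsection{The Mechanism}\label{mechanism}

Group the jobs into the $M=\lfloor m/2\rfloor$ pairs $\{1,2\},\{3,4\},\dots$. If $m$ is odd, the last job goes to its fastest machine.

For a pair $P$ and a set of machines $X\ne[n]$, let
\[
h_P(X)=\max_{j\in P}\ \min_{i\notin X}\ t_i^j .
\]
Let $c(X)$ be the $\lceil M/2\rceil$'th smallest of the $M$ numbers $h_P(X)$. At least half of the pairs have $h_P(X)\le c(X)$, and at least half have $h_P(X)\ge c(X)$. The number $c(X)$ does not depend on the rows of the machines in $X$, and it can only grow when $X$ grows.

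Now consider a pair $\{a,b\}$ with $a<b$. The \emph{key} of machine $i$ is $(\min(t_i^a,t_i^b),\,i)$. Let $U$ be the set of the $2T$ machines with the smallest keys. Let $\kappa$ be the smallest key outside $U$, which exists by \eqref{params}, and let $v$ be its first coordinate. Set
\[
c=c(U),\qquad z=\min(v,c).
\]
The \emph{classes} of $a$ and $b$ are
\[
A=\{i:(t_i^a,i)\prec\kappa\text{ and }t_i^a\le c\},\qquad
B=\{i:(t_i^b,i)\prec\kappa\text{ and }t_i^b\le c\}.
\]
Job $a$ is allocated by the first of the following steps that applies.
\begin{description}
\item[Step 1.] If $|A|\le1$ or $\mu_a<\frac34z$, give $a$ to its fastest machine.
\item[Step 2.] If $|A|<T$, give $a$ to $\alpha(A,B)$.
\item[Step 3.] Give $a$ to its selected machine.
\end{description}
Job $b$ is allocated in the same way, with $B$, $\mu_b$ and $\beta(A,B)$ in place of $A$, $\mu_a$ and $\alpha(A,B)$.

We record three facts, each of which also holds for $b$ and $B$.
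\begin{description}
\item[(F1)] The class $A$ is an initial segment of the order of $a$, it is contained in $U$, and its members have time at most $z$ for $a$. This is immediate from the definitions.
\item[(F2)] In Steps 2 and 3 the recipient belongs to $A$. For Step 3 this holds because $|A|\ge T$ implies $F_a\subseteq A$.
\item[(F3)] The recipient's time for $a$ is at most $\frac43\mu_a$. Indeed, in Steps 2 and 3 it is at most $z$, and $\mu_a\ge\frac34z$.
\end{description}

\subsection{Proof of Theorem~\ref{main}}\label{proof}

The proof has three parts. The first shows that the mechanism is truthful. The second describes how a machine can receive both jobs of a pair. The third bounds the load.

\subsubsection{First Part: Truthfulness}

\begin{proposition}\label{truthful}
The allocation rule of Section~\ref{mechanism} is a threshold rule.
\end{proposition}

\begin{proof}
The claim is clear for the unpaired job. Fix a machine $i$, the rows $t_{-i}$ and a pair $\{a,b\}$. We treat job $a$; job $b$ is handled in the same way. By (F3), machine $i$ does not receive $a$ when $t_i^a$ is large enough. It remains to show that whether $i$ receives $a$ depends on $t_i$ only through $t_i^a$, and that lowering $t_i^a$ never makes $i$ lose $a$.

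Let $U^\circ$ consist of $i$ and the $2T-1$ other machines with the smallest keys. Let $\kappa^\circ$ be the smallest key outside $U^\circ$, let $v^\circ$ be its first coordinate, and set $c^\circ=c(U^\circ)$ and $z^\circ=\min(v^\circ,c^\circ)$. Let
\[
A^\circ=\{k\ne i:(t_k^a,k)\prec\kappa^\circ\text{ and }t_k^a\le c^\circ\},
\]
and define $B^\circ$ likewise for job $b$. All these objects are determined by $t_{-i}$. Call $t_i^a$ \emph{low} if $(t_i^a,i)\prec\kappa^\circ$ and $t_i^a\le c^\circ$, and \emph{high} otherwise. Every low value is smaller than every high value.

If $t_i^a$ is low, then the key of $i$ is smaller than $\kappa^\circ$, whatever $t_i^b$ is. Hence $U=U^\circ$, and
\begin{equation}\label{frozen}
z=z^\circ,\qquad A=A^\circ\cup\{i\},\qquad B\setminus\{i\}=B^\circ .
\end{equation}
Conversely, if $i\in A$ then $i\in U$ by (F1), so $U=U^\circ$ and $t_i^a$ is low.

\paragraph{High values.} Here $i\notin A$. If $i$ is the fastest machine for $a$, then $A$ is empty by (F1) and $i$ receives $a$ in Step 1. Otherwise $i$ does not receive $a$, by (F2). So among high values, $i$ receives $a$ exactly when it is the fastest machine. This is a downward closed condition on $t_i^a$ alone.

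Suppose that $i$ is the fastest machine at some high value. Then all other machines also fail the test that defines $A^\circ$, so $A^\circ$ is empty. By \eqref{frozen}, we then have $A=\{i\}$ at every low value, and $i$ receives $a$ at all of them. It therefore suffices to prove the claim among the low values.

\paragraph{Low values.} We use \eqref{frozen}. If $A^\circ$ is empty, or if another machine has time less than $\frac34z^\circ$ for $a$, then Step 1 applies at every low value. Machine $i$ receives $a$ exactly when it is the fastest, as required.

Otherwise, $i$ receives $a$ in Step 1 whenever $t_i^a<\frac34z^\circ$. At all remaining low values the same step applies, Step 2 or Step 3, according to the size of $A^\circ$.
\begin{itemize}
\item In Step 2, the row $t_i$ affects the sets $A$ and $B$ only through whether $i\in B$. By Lemma~\ref{pair}, this does not affect whether $\alpha(A,B)=i$. So $i$ receives $a$ at all of these values or at none.
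\item In Step 3, machine $i$ can receive $a$ only if $i\in F_a$, which is a downward closed condition on $t_i^a$ alone. As long as $i\in F_a$, the set $F_a$ is fixed, and so are the two finalists. If $i$ is not a finalist, it does not receive $a$. If it is, the outcome is decided by two scores that do not depend on $t_i$.
\end{itemize}
In each case, the values at which $i$ receives $a$ form a downward closed set that is determined by $t_{-i}$.
\end{proof}

By Lemma~\ref{threshold} the mechanism is truthful. The allocation is clearly computable in polynomial time. So are the payments: by the proof above, the threshold of $i$ for $a$ is $z^\circ$, $\frac34z^\circ$, or the time of another machine for $a$, and the case analysis determines which.

\subsubsection{Second Part: Receiving Both Jobs of a Pair}

\begin{lemma}\label{both}
Suppose that machine $r$ receives both jobs of a pair $P=\{a,b\}$, and neither of them in Step 3.
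\begin{enumerate}
\item Machine $r$ receives at least one of the two jobs in Step 1.
\item If $h_P(\{r\})\le c(\{r\})$, then its time for at least one of the two jobs is less than $\frac34z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If both jobs were allocated in Step 2, we would have $|A|,|B|\ge2$ and $\alpha(A,B)=r=\beta(A,B)$, contradicting Lemma~\ref{pair}. This proves the first statement.

For the second statement, we first show that $r\in U$. Otherwise $r$ belongs to neither class, so by (F2) it is the fastest machine for both jobs. But then it has the smallest key and belongs to $U$ after all. Since $r\in U$, we have
\[
h_P(\{r\})\le c(\{r\})\le c(U)=c .
\]
It suffices to find a job in $P$ that is allocated in Step 1 although its class has at least two members. For such a job $j$, the time of $r$ is $\mu_j<\frac34z$.

\paragraph{Case 1: $c\ge v$.} Every machine in $U$ has a key smaller than $\kappa$, and the first coordinate of this key is at most $v\le c$. Hence $U\subseteq A\cup B$, and one of the classes has at least $T$ members. The job with that class is not allocated in Step 2, and by assumption it is not allocated in Step 3. So it is allocated in Step 1.

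\paragraph{Case 2: $c<v$.} Now $A=\{i:t_i^a\le c\}$ and $B=\{i:t_i^b\le c\}$. Since $h_P(\{r\})\le c$, each class contains a machine other than $r$. Each class also contains $r$: the recipient of a job is its fastest machine or a member of its class, and a nonempty class contains the fastest machine by (F1). So both classes have at least two members, and the first statement supplies the job we need.
\end{proof}

\subsubsection{Third Part: Bounding the Load}

Fix an instance, an optimal allocation and a machine $r$. We distinguish two cases according to the numbers $c$ that are computed for the different pairs.

\paragraph{Case 1: $c\le\OPT$ for every pair.} Then $z\le\OPT$ for every pair. By (F1) and (F2), every job that $r$ receives takes it at most $\OPT$.

Set aside the unpaired job and the jobs that $r$ receives in Step 3. By Lemma~\ref{spread}, they contribute at most $(4\Delta+1)\OPT$ to the load of $r$. The remaining jobs of any one pair contribute at most $2\OPT$. At least half of the pairs satisfy $h_P(\{r\})\le c(\{r\})$, and by Lemma~\ref{both} each of these contributes at most $(1+\frac34)\OPT$. The load of $r$ is thus at most
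\[
\Bigl(\frac M2\cdot2+\frac M2\cdot\frac74+4\Delta+1\Bigr)\OPT
\le\Bigl(\frac{15}{16}m+4\Delta+1\Bigr)\OPT .
\]

\paragraph{Case 2: $c>\OPT$ for some pair.} Let $U_0$ be the set $U$ of such a pair, so that $c(U_0)>\OPT$. Set aside the following jobs, whose contribution to the load of $r$ we bound using (F3).
\begin{itemize}
\item The unpaired job contributes at most $\OPT$.
\item The jobs that $r$ receives in Step 3 contribute at most $\frac43\cdot4\Delta\cdot\OPT$, by Lemma~\ref{spread}.
\item The jobs that the optimal allocation assigns to machines in $U_0$ have $\sum_j\mu_j\le2T\cdot\OPT\le8\Delta\cdot\OPT$. They contribute at most $\frac43\cdot8\Delta\cdot\OPT$.
\end{itemize}
Together these jobs contribute at most $(16\Delta+1)\OPT$.

By (F3) and the first statement of Lemma~\ref{both}, the remaining jobs of any one pair contribute at most $(1+\frac43)\OPT$. At least half of the pairs satisfy $h_P(U_0)\ge c(U_0)>\OPT$. Such a pair contains a job that takes every machine outside $U_0$ longer than $\OPT$. The optimal allocation must assign this job to a machine in $U_0$, so it has been set aside, and the pair contributes at most $\frac43\OPT$. The load of $r$ is thus at most
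\[
\Bigl(\frac M2\cdot\frac73+\frac M2\cdot\frac43+16\Delta+1\Bigr)\OPT
\le\Bigl(\frac{11}{12}m+16\Delta+1\Bigr)\OPT .
\]

Since $\Delta\ge1$, in both cases the load of every machine is at most $(\frac{15}{16}m+17\Delta)\OPT$. Together with Proposition~\ref{truthful}, this proves Theorem~\ref{main}. \qed

\end{document}
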